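\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fR}{\mathfrak R}
\newcommand{\ECH}{\operatorname{ECH}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\HMto}{\check{HM}}

\begin{document}

\title{The $U$ map and ECH capacities for complements of singular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
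\maketitle

\begin{abstract}
G. Chen computed the $U$-module structure and the spectrum of the embedded contact homology of prequantization bundles, and hence the ECH capacities of complements of smooth symplectic hyperplane sections. We extend both results to irreducible curves with arbitrary singularities. The contact boundary is then a graph manifold, in general not Seifert fibered, and the capacities depend on both the arithmetic and the geometric genus. For reducible curves we determine all the capacities when the rational components span the classes of the others. In the remaining cases we determine them up to a bounded shift of the index.
\end{abstract}
\tableofcontents

\section{Introduction and main results}

The embedded contact homology $\ECH(Y,\lambda,\Gamma)$ of a contact $3$-manifold has an action filtration and an endomorphism $U$ of degree $-2$. From these, M. Hutchings \cite{H1} constructs the \textbf{ECH spectrum} $c_k(Y,\lambda)$ and the \textbf{ECH capacities} of symplectic $4$-manifolds. The capacities are monotone under symplectic embeddings.

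Suppose that $Y$ is a prequantization bundle of Euler number $e<\min(0,2-2g)$ over a surface of genus $g$. G. Chen \cite[Theorems 1 and 2]{Chen} shows, over $\Q$, that $\ECH(Y,\lambda,\Gamma)$ is a sum of $2^{2g}$ towers if $\Gamma=0$ or $\Gamma>2g-2$, and he computes $c_k(Y,\lambda)$. Such a $Y$ bounds a neighborhood of a smooth curve, so this gives the capacities of complements of smooth hyperplane sections. In this paper we allow the curve to be singular or reducible.

Let $(M,\Omega)$ be a closed connected symplectic $4$-manifold. Let $C=C_1\cup\dots\cup C_r$ be a reduced closed $J$-holomorphic curve with irreducible components $C_i$, where $J$ is $\Omega$-compatible and is integrable near the singular points of $C$. We call $C$ a \textbf{singular hyperplane section} if
\[
[\Omega]=\sum_i a_i\operatorname{PD}[C_i]\qquad\text{for some real numbers }a_i>0.
\]
Smooth curves are allowed. The support of any effective $\R$-divisor representing the K\"ahler class of a K\"ahler surface is an example; compare the singular polarizations of \cite{Op}. We always assume
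\begin{equation}\label{eq:pos}
c_1(TM)\cdot[\Omega]>0 .
\end{equation}
The curve $C$ has small regular neighborhoods with concave contact boundary $(Y,\lambda)$; see Section \ref{sec:cap}.

\paragraph{Coefficients}
We work over an arbitrary field $\F$. For a space $X$, put
\[
\A(X)=\F[u]\otimes\Lambda^*\bigl(H_1(X;\Z)/\mathrm{Tors}\bigr),\qquad \LL(X)=\A(X)[u^{-1}].
\]
The algebra $\A(Y)$ acts on ECH, with $u$ acting as $U$. We abbreviate $\A=\A(C)$ and $\LL=\LL(C)$. Let $\mathfrak m\subset\A$ be the ideal generated by $u$ and $H_1$, and let $\mathcal T^+=\F[U^{-1},U]/U\F[U]$.

\medskip
Suppose first that $C$ is irreducible. Let $g$ be its geometric genus, $p$ its arithmetic genus, $b=b_1(C)$ and $e=-[C]^2$. By adjunction, \eqref{eq:pos} is the inequality $e<2-2p$. We have $H_1(Y;\Z)\cong\Z^b\oplus\Z/|e|\Z$ and $\A(Y)=\A$. The torsion summand is generated by a Reeb orbit encircling a smooth point of $C$, and we represent its elements by integers $0\le\Gamma<|e|$.

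\begin{thm}\label{thm1}
Let $C$ be an irreducible singular hyperplane section with $e<2-2p$. There are isomorphisms of $\A$-modules
\[
\ECH(Y,\lambda,0)\cong\LL/\mathfrak m,\qquad \ECH(Y,\lambda,\Gamma)\cong\LL/\A\quad(\Gamma\ne0,\ \Gamma>2p-2).
\]
In particular, each of these groups is a direct sum of $2^{b}$ copies of $\mathcal T^+$.
\end{thm}

\begin{thm}\label{thm2}
Let $C$ be as in Theorem \ref{thm1}. For every $k\ge1$,
\[
c_k(M\setminus C,\Omega)=d\int_C\Omega ,
\]
where $d$ is the least positive integer such that
\[
k\le |e|\frac{d(d+1)}2+d(1-p)-g_d,\qquad
g_d=\begin{cases}g& \text{if } d\neq0\text{ in }\F,\\ 0&\text{if } d=0\text{ in }\F.\end{cases}
\]
\end{thm}

For smooth $C$ we have $p=g$ and $b=2g$, and for $\F=\Q$ these become Chen's formulas.

\begin{remark}
Some restriction on $\Gamma$ is necessary for singular curves. If $C$ is the plane quartic with three cusps, then $-Y$ is $16$-surgery on a sum of three trefoils, which is not an L-space. So $U$ is not surjective for some $\Gamma$.
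\end{remark}

Now let $r$ be arbitrary, and let $g_i$ be the geometric genus of $C_i$. Let $H_C\subset H_2(M;\Z)$ be the subgroup generated by the $[C_i]$, and put
\[
H_C^+=\{A\in H_C: A\cdot C_i\ge0\text{ for all }i\},\qquad I(A)=A\cdot A+c_1(TM)\cdot A .
\]
For $A\in H_C$, let $g(A)$ be the least total geometric genus of a set of components whose span in $H_C\otimes\F$ contains $A$.

\begin{thm}\label{thm3}
Let $C$ be a singular hyperplane section satisfying \eqref{eq:pos}. For $k\geq 1$ put
\[
\ell_k=\min\{\Omega\cdot A: A\in H_C^+,\ I(A)\ge2k\}.
\]
Then
\begin{equation}\label{eq:bounds}
\ell_k\le c_k(M\setminus C,\Omega)\le\min\{\Omega\cdot A: A\in H_C^+,\ I(A)\ge2k+2g(A)\}.
\end{equation}
In particular, if the rational components of $C$ span $H_C\otimes\F$, then
\[
c_k(M\setminus C,\Omega)=\ell_k\qquad\text{for all }k\ge1.
\]
\end{thm}

Theorem \ref{thm2} says that the upper bound is attained when $r=1$. In every case $\ell_k\le c_k\le\ell_{k+\sum g_i}$. If $[\Omega]$ is rational, then $\ell_k=O(\sqrt k)$ takes values in a cyclic group, so $c_k=\ell_k$ for all but $O(\sqrt K)$ of the indices $k\le K$. We do not obtain a formula valid for all reducible curves and all $k$; see Remark \ref{rem:open}.

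\paragraph{Examples}
\begin{itemize}
\item Let $C\subset\CP^2$ be an irreducible curve of degree $n$ and geometric genus $g$, and let lines have area $1$. Over $\Q$, Theorem \ref{thm2} gives
\begin{equation}\label{eq:plane}
c_k(\CP^2\setminus C)=\min\Bigl\{m\in n\Z_{>0}:\frac{m(m+3)}2\ge k+g\Bigr\}.
\end{equation}
\item Let $M$ be a smooth cubic surface with $[\Omega]=c_1(TM)$, and let $C$ be a triangle of lines. The class $\sum x_i[C_i]$ has area $d=\sum x_i$ and index $d(d+1)-2\sum x_i^2$. Theorem \ref{thm3} gives
\[
c_k(M\setminus C)=\min\Bigl\{d\ge1:\frac{d(d+1)}2-\Bigl\lceil\frac{d^2}3\Bigr\rceil\ge k\Bigr\}.
\]
\end{itemize}

\begin{corollary}
Let $C,C'\subset\CP^2$ be irreducible curves of degrees $n,n'$ and geometric genera $g,g'$. If $\CP^2\setminus C$ embeds symplectically in $\CP^2\setminus C'$, then $n$ divides $n'$ and $g\le g'$.
\end{corollary}

\begin{proof}
Let $m$ be a large multiple of $n'$, and take $k=m(m+3)/2-g'$. By \eqref{eq:plane} and monotonicity, some positive multiple $m_0\le m$ of $n$ satisfies $m_0(m_0+3)/2\ge m(m+3)/2+g-g'$. Since $m$ is large, $m_0=m$, and so $g\le g'$. Moreover $n$ divides every large multiple of $n'$.
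\end{proof}

\paragraph{Relation with other results}
For smooth curves violating \eqref{eq:pos}, the capacities of the complement are infinite by G. Beiner \cite{B1}. He also shows that all closed symplectic $4$-manifolds have infinite ECH capacities \cite{B2}.

Minima of the same type as $\ell_k$, taken over all nef classes of a surface, are B. Wormleighton's algebraic capacities \cite{W}. They agree with the ECH capacities of convex toric domains, which were computed in \cite{H1,CG}. Chaidez and Wormleighton \cite{CW} use cap maps to bound the capacities of star-shaped domains in rational surfaces by them. In Theorem \ref{thm3} there is no symmetry assumption, and only classes supported on $C$ occur.

Concave neighborhoods of cuspidal curves appear in \cite{GoS}. The description of $Y$ as a large surgery on a knot in $\#^bS^1\times S^2$ is used in \cite{BHL,BLZ} to study plane curves by Heegaard Floer homology. The ungraded $U$-module in Theorem \ref{thm1} follows from it by standard arguments (Lemma \ref{lem:HF}). Our main task is to locate the contact class and the action filtration in this module.

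\paragraph{Idea of proof}
Chen, following an idea of Mu\~noz and Wang \cite{MW}, produces ECH classes from the positive disk bundle and detects them with the negative disk bundle. When $C$ is singular, the analogue of the second bundle need not be a symplectic filling. We proceed as follows.
\begin{itemize}
\item A neighborhood of $C$ is a symplectic cap. It contains smoothings of many divisors supported on $C$, and each smoothing gives a relation between the classes produced by the cap. These relations give the upper bounds.
\item An estimate of the ECH index gives the lower bound $\ell_k$.
\item For irreducible $C$, we enlarge the cap by a sphere of square zero and very small area that meets $C$ once. This gives a symplectic cobordism from $Y$ to $\#^bS^1\times S^2$. Its maps kill the classes of small action. They can be computed by smooth topology, so it does not matter that the new contact boundary may be overtwisted.
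\end{itemize}

\section{Preliminaries}

\subsection{Embedded contact homology}

We refer to \cite{H2} for the definition of ECH and of the ECH index $I$. If $c_1(\xi)$ is torsion, then $\ECH(Y,\lambda,0)$ is graded by $\gr(\alpha)=I(\alpha,\emptyset)$. We say that a class has \textbf{action less than $L$} if it lies in the image of $\ECH^L$. The number $c_k(Y,\lambda)$ is the infimum of the $L$ for which some $\sigma$ of action less than $L$ satisfies $U^k\sigma=[\emptyset]$. Degenerate contact forms are treated by small perturbations, which change our action bounds by arbitrarily small amounts.

As in \cite{H1}, a Liouville domain is a compact exact symplectic manifold with convex contact type boundary. Its capacities are the spectrum of its boundary. The capacities of a general symplectic manifold are the suprema over embedded Liouville domains.

Taubes \cite{T} identifies $\ECH(Y,\lambda,\Gamma)$, as an $\A(Y)$-module, with the monopole Floer group $\HMto(-Y,\mathfrak s_\xi+\operatorname{PD}\Gamma)$ of \cite{KM}. As a $U$-module it is also isomorphic to the corresponding summand of $HF^+(-Y)$ \cite{KLT}.

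We use cobordism maps in the form stated in \cite[Theorem 2.2]{Chen}, which collects results of \cite{HT,H3,Ech,T}. As in that paper, the non-exact case of the statement relies on Hutchings's manuscript \cite{H3}.

\begin{theorem}\label{thm:cob}
Let $(X,\omega)$ be a strong symplectic cobordism from $(Y_+,\lambda_+)$ to $(Y_-,\lambda_-)$, where each end is connected or empty. Fix a homology orientation. A class $B\in H_2(X,\partial X)$ with boundary $\Gamma_+-\Gamma_-$ induces a homogeneous map
\[
\A(X)\otimes\ECH(Y_+,\lambda_+,\Gamma_+)\to\ECH(Y_-,\lambda_-,\Gamma_-)
\]
with the following properties.
\begin{enumerate}
\item It is compatible with the actions of $\A(Y_\pm)$. If both ends are nonempty, it is the map on $\HMto$ for the canonical spin-c structure twisted by $B$.
\item A composition of two such maps is the sum of the maps of the glued cobordism over all classes with the given restrictions.
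\item If $X$ is closed, it is the Gromov--Taubes invariant.
\item If $B=0$, it sends $1\otimes[\emptyset]$ to $\pm[\emptyset]$.
\item It sends classes of action less than $L$ to classes of action less than $L+\rho(B)$, where
$\rho(B)=\int_B\omega-\int_{\Gamma_+}\lambda_++\int_{\Gamma_-}\lambda_-$.
\end{enumerate}
\end{theorem}

In each composition below, the first cohomology of one of the two pieces surjects onto that of the separating $3$-manifold. The sum in (2) then has a single term. We suppress Koszul signs, which play no role.

\subsection{Handlebodies}

Let $H$ be a boundary connected sum of copies of $S^1\times B^3$, and give $\partial H$ its torsion spin-c structure. The group $\widehat{HM}(\partial H)$ is the free $\A(H)$-module generated by the relative invariant of $H$, the group $\overline{HM}(\partial H)$ is its localization at $u$, and $\HMto(\partial H)$ is the quotient; see \cite[\S36]{KM}. Thus
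\begin{equation}\label{eq:handle}
\HMto(\partial H)=\LL(H)/\A(H).
\end{equation}

\begin{lemma}\label{lem:nested}
Let $\widetilde H$ be a blow-up of $H$, and let $H_0\subset\widetilde H$ be another such handlebody. Give $\widetilde H$ a spin-c structure whose Chern class is $\pm1$ on the exceptional classes. Then, up to sign, the map $\LL(H_0)/\A(H_0)\to\LL(H)/\A(H)$ of the cobordism $\widetilde H\setminus H_0$ is induced by $H_1(H_0)\to H_1(H)$.
\end{lemma}

\begin{proof}
By the composition law and the blow-up formula \cite[\S39.3]{KM}, the map on $\widehat{HM}$ sends the relative invariant of $H_0$ to that of $H$, up to sign. It respects the module structures. Now localize and pass to the quotient.
\end{proof}

\subsection{Prequantization bundles}

Let $\Sigma$ be a closed oriented surface of genus $p$, with a symplectic basis $\alpha_j,\beta_j$ of $H_1$. Put $\theta=\sum\alpha_j\beta_j$ and
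\[
\eta_\Sigma=\prod_{j=1}^p\Bigl(1-\frac{\alpha_j\beta_j}{u}\Bigr),\qquad \fR_n=u^{n+1-p}\eta_\Sigma .
\]
These are central units of $\LL(\Sigma)$, defined over $\Z$. Rationally $\eta_\Sigma=\exp(-\theta/u)$. We have
\begin{equation}\label{eq:power}
\eta_\Sigma^{\,x}=\prod_j\bigl(1-x\,\alpha_j\beta_j/u\bigr)
\end{equation}
for $x\in\Z$, and we use this formula to define $\eta_\Sigma^{\,x}$ for $x\in\F$. Note that $\fR_n\in\A(\Sigma)$ when $n\ge2p-1$. Let $\Res$ denote the coefficient of $u^{-1}\prod_j\alpha_j\beta_j$. Then $(y,z)\mapsto\Res(yz)$ is a nondegenerate pairing between $\A(\Sigma)$ and $\LL(\Sigma)/\A(\Sigma)$.

Let $Y_\Sigma$ be a prequantization bundle over $\Sigma$ of Euler number $e<0$. It is capped by the disk bundle of degree $|e|$ and filled by the disk bundle of degree $e$. Let $\varphi^\Sigma_n$ be the ECH class given by the cap and $n$ times the fiber disk. Let $\Psi_m$ be the linear functional given by the filling and $m$ times the fiber disk. The next lemma is the form of Chen's computation \cite[\S5]{Chen} that we need. We prove it because we require all classes and all fields.

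\begin{lemma}\label{lem:pre}
Let $m\ge0$ and $m\equiv n\pmod{|e|}$. Up to one overall sign, for $y\in\A(\Sigma)$,
\begin{equation}\label{eq:pair}
\Psi_m(y\varphi^\Sigma_n)=
\begin{cases}\Res\bigl(y\,(\fR_m\fR_{m+|e|}\cdots\fR_n)^{-1}\bigr)& m\le n,\\ 0& m>n.\end{cases}
\end{equation}
Moreover, $\varphi_n^\Sigma=0$ for $n<0$, and
\begin{equation}\label{eq:prerel}
\fR_n\varphi_n^\Sigma=\varphi_{n-|e|}^\Sigma\qquad\text{for }n\ge2p-1.
\end{equation}
\end{lemma}

\begin{proof}
Write $n=m+d|e|$. The two disk bundles glue to a ruled surface. The left side of \eqref{eq:pair} is its Gromov--Taubes invariant in the class $A=m[S^2]+d[\Sigma_+]$, where $\Sigma_+$ is the positive section. By \cite{OT} (see \cite[Theorem 4.2]{Chen}), this invariant vanishes for $d<0$. For $d\ge0$ it is the coefficient of $u^{I(A)/2-p}\prod\alpha_j\beta_j$ in $y\exp((d+1)\theta/u)$. Since
\[
I(A)/2+1-p=\sum_{j=0}^d(m+j|e|+1-p),
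\]
we obtain \eqref{eq:pair}. It is an identity of integers for integral $y$, so it holds over $\F$.

We claim that the functionals $\Psi_m(y\,\cdot)$ separate the points of $\ECH(Y_\Sigma,\Gamma)$, where $m\ge 0$ ranges over the residue class $\Gamma$. After a Morse--Bott perturbation, the generators up to any given action are the monomials in two elliptic orbits $e_\pm$ and $2p$ hyperbolic orbits \cite{NW}. The number of generators of total multiplicity $n$ and degree $\gr(e_-^n)+q$ is the Betti number $b_q(\Sym^n\Sigma)$. Fix a degree $s$, and put $q_n=s-\gr(e_-^n)$. Then
\[
\dim\ECH_s(Y_\Sigma,\Gamma)\le\sum_{n\equiv\Gamma} b_{q_n}(\Sym^n\Sigma),
\]
and the sum is finite. The fiber disks of the filling bounded by $e_-^n$ have ECH index zero. Hence $\Psi_n(y\,\cdot)$ is supported in degree $s$ when $y$ has degree $q_n$, where $u$ has degree $2$ and $H_1$ has degree $1$.

By Macdonald \cite{Mac}, $H^*(\Sym^n\Sigma;\Z)$ is torsion free, $\A(\Sigma)$ surjects onto $H^*(\Sym^n\Sigma;\F)$, and the integral of $y$ over $\Sym^n\Sigma$ is $\Res(y/\fR_n)$. Choose homogeneous $y_{n,i}$ representing a basis of $H^{q_n}(\Sym^n\Sigma;\F)$, and homogeneous $x_{n,j}$ representing the Poincar\'e dual basis. By \eqref{eq:pair}, the matrix $\Psi_m(y_{m,i}x_{n,j}\varphi^\Sigma_n)$ is block triangular with invertible diagonal blocks. So the functionals $\Psi_m(y_{m,i}\,\cdot)$ are independent on $\ECH_s$. By the dimension bound they form a basis of its dual, which proves the claim.

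The remaining assertions can now be tested against $\Psi_m(y\,\cdot)$. The vanishing for $n<0$ is immediate. The two sides of \eqref{eq:prerel} give the same residue when $m<n$, and both give zero when $m>n$. When $m=n$ they give $\Res(y)=0$ and $0$.
\end{proof}

\section{The symplectic cap of a singular curve}\label{sec:cap}

By \eqref{eq:pos}, $M$ is a blow-up of a rational or ruled surface \cite{Liu,OO}. In particular $b^+(M)=1$ and $H_2(M;\Z)$ is torsion free. The part of $\sum a_iC_i$ supported on any connected component of $C$ has positive square, so $C$ is connected.

\subsection{Resolution and concave neighborhoods}

Choose a composition $\pi:\widetilde M\to M$ of complex blow-ups over the singular points, in which each singular point is blown up, such that $D=\pi^{-1}(C)=\bigcup D_j$ has simple normal crossings. The components $D_1,\dots,D_r$ are the normalizations of the $C_i$, and the others are spheres. Fix an effective exceptional divisor $E$ with $-E$ relatively ample.

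\begin{lemma}\label{lem:res}
Let $\mathcal U$ be a neighborhood of the singular points. For small $\varepsilon>0$ there is a $J$-compatible symplectic form $\Omega_\varepsilon$ on $\widetilde M$ in the class $\pi^*[\Omega]-\varepsilon\operatorname{PD}[E]$ with the following properties.
\begin{enumerate}
\item It equals $\Omega$ outside $\mathcal U$, and the components of $D$ meet orthogonally.
\item Every compact subset of $(\widetilde M\setminus D,\Omega_\varepsilon)$ embeds symplectically in $(M\setminus C,\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $J$ is integrable on $\mathcal U$. Take a metric on $\mathcal O(-E)$ that has positive curvature near $E$ and is trivial outside $\mathcal U$. Add $\varepsilon$ times its Chern form to $\pi^*\Omega$. The result is positive for small $\varepsilon$. At a node of $D$, choose holomorphic coordinates with $D=\{zw=0\}$, and a local potential $h\ge c(|z|^2+|w|^2)$ vanishing at the origin. Replace $h$ by a regularized maximum of $h$ and $\frac c2(|z|^2+|w|^2)+\kappa$, for small $\kappa>0$. This gives (1).

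Away from the singular points, $\Omega_\varepsilon=\Omega+dd^c\psi$, where $\psi$ is supported in $\mathcal U$ and tends to $-\infty$ at those points. Let $\chi$ be a smooth convex function that is constant near $-\infty$ and is the identity on $[-R,\infty)$. Then
\[
\Omega'=\Omega+dd^c\chi(\psi)=(1-\chi')\Omega+\chi'\Omega_\varepsilon+\chi''\,d\psi\wedge d^c\psi
\]
is a $J$-compatible symplectic form on $M$. For large $R$ it equals $\Omega_\varepsilon$ on a given compact subset of $M\setminus C$. Apply Moser's argument to the segment from $\Omega$ to $\Omega'$. The primitive $d^c\chi(\psi)$ vanishes near the singular points. Along the smooth part of $C$, we add to it the differential of a time-dependent function vanishing on $C$, chosen so that the Moser vector field is tangent to $C$. Hence $(M\setminus C,\Omega')\cong(M\setminus C,\Omega)$, which proves (2).
\end{proof}

Write $[\Omega_\varepsilon]=\sum a_j(\varepsilon)\operatorname{PD}[D_j]$, using the coefficients of $\sum a_i\pi^*C_i-\varepsilon E$. All the $a_j(0)$ are positive. We take $\varepsilon$ so small that $a_j(\varepsilon)>0$ and $c_1(T\widetilde M)\cdot[\Omega_\varepsilon]>0$.

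We use the model neighborhoods of Gay--Stipsicz \cite{GS}, in the concave form given by Li--Mak \cite{LM}. They exist for any orthogonal configuration whose areas satisfy $\int_{D_i}\omega=\sum_j a_jD_j\cdot D_i$ with all $a_j>0$. Any symplectic configuration with the same graph and areas has a neighborhood symplectomorphic to one in the model. In the model, $\omega$ has a primitive on the complement of $D$ of the following form. Near a node there is a chart in $\mathbb C^2$, with action-angle coordinates $(\mu_i,\vartheta_i,\mu_j,\vartheta_j)$ and $\vartheta_i,\vartheta_j\in\R/\Z$, in which the primitive is
\[
(\mu_i-a_i)\,d\vartheta_i+(\mu_j-a_j)\,d\vartheta_j .
\]
Along the rest of $D_j$ the model is a product with a disk, and the primitive is $(\mu_j-a_j)d\vartheta_j$ plus a form on the base. If $D$ is smooth, the model is the usual disk bundle.

Let $Y$ be the hypersurface given by $\mu_j=\delta$ away from the nodes, with each corner rounded by a convex curve in the $(\mu_i,\mu_j)$-plane at scale $\delta$. The primitive restricts to a contact form $\lambda=\lambda_{\varepsilon,\delta}$. The neighborhood $X_+$ of $D$ bounded by $Y$ is a strong symplectic cap, and $\A(X_+)=\A$. A fiber disk over $D_j$ has area $\delta$, and its boundary has action $a_j(\varepsilon)-\delta$. These disks generate $H_2(X_+,Y)$, so
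\begin{equation}\label{eq:rho}
\rho(B)=\sum_j a_j(\varepsilon)\,B\cdot D_j .
\end{equation}

The closure of $\widetilde M\setminus X_+$ is a Liouville domain. In particular $[\emptyset]\ne0$. By Lemma \ref{lem:res}(2) this domain embeds in $M\setminus C$. By Lemma \ref{lem:res}(1) it contains any given compact subset of $M\setminus C$, if $\mathcal U,\varepsilon,\delta$ are chosen small in that order. Therefore
\begin{equation}\label{eq:sup}
c_k(M\setminus C,\Omega)=\sup c_k(Y,\lambda_{\varepsilon,\delta}),
\end{equation}
where the supremum is over all these choices.

\subsection{Reeb orbits and the ECH index}

A class in $H_2(Y)$ has square zero and area zero in $\widetilde M$. Since $b^+=1$, it vanishes there. So $c_1(\xi)$ is torsion and $\gr$ is defined.

\begin{lemma}\label{lem:index}
We have $c_k(Y,\lambda_{\varepsilon,\delta})\ge(1-o(1))\,\ell_k$ as $\varepsilon,\delta\to0$.
\end{lemma}

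\begin{proof}
Suppose that $c_k(Y,\lambda)<L$. Replace $\mu_j=\delta$ by $\mu_j=\delta+h_j$, where $h_j$ is a small Morse function on the base. Near the corners we keep the torus symmetry, and we make the curve in the $(\mu_i,\mu_j)$-plane strictly convex, with normal vectors in the open positive quadrant. The simple orbits of action less than $L$ are then of two kinds:
\begin{itemize}
\item fibers over the critical points of the $h_j$;
\item orbits near a node, on a Morse--Bott torus where the normal vector is proportional to a primitive vector $(v,w)$ with $v,w\ge1$.
\end{itemize}
A further perturbation replaces each such torus by two orbits. Let $\tau$ be the trivialization given by the base in the first case, and by the torus in the second. Then $|CZ_\tau|\le1$ for all iterates of action less than $L$.

Each simple orbit $\gamma$ has a local spanning class $Z_\gamma$ in $X_+$. For a fiber it is the fiber disk, which has $c_\tau=1$ and $Q_\tau=0$. For an orbit of type $(v,w)$ it is the class contained in the chart. It meets $D_i$ and $D_j$ with multiplicities $v$ and $w$. As for toric domains \cite[\S3]{CCFHR}, it has $c_\tau=v+w$ and $Q_\tau=vw$. The intersection number of two distinct spanning classes is either zero or the linking number of two positive torus knots. So for a generator $\alpha=\prod\gamma^{m_\gamma}$, the class $Z_\alpha=\sum m_\gamma Z_\gamma$ satisfies
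\[
I(Z_\alpha)\ge\sum_\gamma m_\gamma\bigl(c_\tau(Z_\gamma)-1\bigr)\ge0 .
\]

Since $[\emptyset]\neq 0$ and $c_k<L$, there is a null-homologous generator $\alpha$ with $\gr(\alpha)=2k$ and action less than $L$. Glue $Z_\alpha$ to a chain in $Y$ bounded by $\alpha$, obtaining $A\in H_2(X_+)$. Then $A\cdot D_j=Z_\alpha\cdot D_j\ge0$, and additivity of the index gives
\[
I(A)=I(Z_\alpha)+\gr(\alpha)\ge2k .
\]
Put $A_0=\pi_*A\in H_C$. We have $A_0\cdot C_i=A\cdot\pi^*C_i\ge0$. If $b_l$ are the coefficients of $A-\pi^*A_0$ in the basis of exceptional classes, then $I(A_0)=I(A)+\sum b_l(b_l-1)\ge2k$. Hence $\Omega\cdot A_0\ge\ell_k$. Finally, the formulas for the primitive give
\[
L>\mathcal A(\alpha)\ge(1-o(1))\sum_j a_j(0)\,A\cdot D_j=(1-o(1))\,\Omega\cdot A_0 ,
\]
with an error independent of $\alpha$.
\end{proof}

\section{Relations between the cap classes}

For $B\in H_2(X_+,Y)$, let $\Phi_B:\A\to\ECH(Y,\lambda)$ be the map induced by the cap. We use the same notation for absolute classes. Call an integral divisor $S=\sum m_jD_j$ \textbf{admissible} if
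\begin{equation}\label{eq:adm}
m_j>0\ \text{ and }\ S\cdot D_j\ge0\ \text{ for all }j,\qquad S^2>0,\qquad c_1(T\widetilde M)\cdot S>0 .
\end{equation}

\begin{lemma}\label{lem:smooth}
An admissible divisor is represented by a connected embedded symplectic surface in the interior of $X_+$.
\end{lemma}

\begin{proof}
The line bundle dual to $S$ has a section $s_0$ vanishing only on $D$. In suitable trivializations it is $w^{m_j}$ along $D_j=\{w=0\}$, and $z^{m_i}w^{m_j}$ near a node. The bundle has degree $S\cdot D_j\ge0$ on $D_j$. So it has a smooth section $s_1$ that equals $1$ near the nodes and has $S\cdot D_j$ zeros on $D_j$. We arrange that $s_1=z$ near each of these zeros, where $(z,w)$ are complex Darboux coordinates.

For small $t>0$, the zero set of $s_0-ts_1$ lies close to $D$. Near the special points it is one of the smooth complex curves $z^{m_i}w^{m_j}=t$ and $w^{m_j}=tz$. Elsewhere it consists of $m_j$ sheets that converge to $D_j$ in $C^1$ as $t\to 0$. Hence it is embedded and symplectic.

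Each component $S'$ is homologous to a nonzero effective combination of the $D_j$. It has positive area, and $S'\cdot S'=S'\cdot S\ge0$. If there were several components, then they would be pairwise orthogonal classes in the closed forward cone. As $b^+=1$, they would all be null and proportional, contradicting $S^2>0$.
\end{proof}

Let $\eta_i\in\LL$ be the image of $\eta_{D_i}$, for $1\le i\le r$. For $A=\sum x_jD_j\in H_2(X_+)$, define
\[
P_A=u^{I(A)/2}\prod_{i=1}^r\eta_i^{\,x_i}\in\LL .
\]
The next relation is a version, for caps, of the adjunction relation of Ozsv\'ath and Szab\'o \cite{OS0}.

\begin{lemma}\label{lem:rel}
Let $S$ be admissible, and let $A\in H_2(X_+)$ satisfy $A\cdot S\ge0$. Then $P_{A+S}/P_A\in\A$, and
\[
\Phi_A(x)=\Phi_{A+S}\bigl(x\,P_{A+S}/P_A\bigr)\qquad\text{for all }x\in\A .
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be the surface given by Lemma \ref{lem:smooth}, and let $p$ be its genus. The image of $\theta$ in $\Lambda^2H_1(X_+)$ is the form $(a,a')\mapsto\langle a\cup a',S\rangle$ on $H^1(X_+)$, which is linear in $S$. So the image of $\eta_\Sigma$ is $\prod\eta_i^{m_i}$. This holds over $\Q$, hence over $\Z$, hence over $\F$.

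Put $n=(A+S)\cdot S$. By adjunction, $n\ge S^2\ge2p-1$, and
\[
\tfrac12\bigl(I(A+S)-I(A)\bigr)=A\cdot S+S^2+1-p=n+1-p .
\]
Thus $\fR_n\in\A(\Sigma)$ maps to $P_{A+S}/P_A$.

A thin disk bundle $\nu(\Sigma)$ is the cap of a prequantization bundle $Y_\Sigma$, and $X_+\setminus\nu(\Sigma)$ is a strong cobordism from $Y_\Sigma$ to $Y$. The classes $A$ and $A+S$ have the same restriction to this cobordism, and $x$ can be represented in it. By the composition law, the two sides of the asserted identity are the images of $\varphi^\Sigma_{n-S^2}$ and $\fR_n\varphi^\Sigma_n$ under the same map. They agree by \eqref{eq:prerel}.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $A_1,\dots,A_l\in H_2(X_+)$ satisfy $A_\nu\cdot D_j\ge0$ for all $\nu$ and $j$. If
\[
u^{-k}\in\sum_\nu P_{A_\nu}^{-1}\A ,
\]
then $c_k(Y,\lambda)\le\max_\nu\Omega_\varepsilon\cdot A_\nu$.
\end{lemma}

\begin{proof}
Write $u^{-k}=\sum x_\nu/P_{A_\nu}$, and put $\sigma=\sum\Phi_{A_\nu}(x_\nu)$. By \eqref{eq:rho} and Theorem \ref{thm:cob}(5), the action of $\sigma$ is less than any number exceeding the stated maximum.

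The real divisor $\sum a_j(\varepsilon)D_j$ satisfies all the inequalities \eqref{eq:adm} strictly. Rounding a large multiple of it, we find an integral divisor $T$ such that $T$ and all the $T-A_\nu$ are admissible. Apply Lemma \ref{lem:rel} to each $A_\nu$ and then to $0$:
\[
U^k\sigma=\sum_\nu\Phi_T\bigl(u^kx_\nu P_T/P_{A_\nu}\bigr)=\Phi_T(P_T)=\Phi_0(1)=\pm[\emptyset].\qedhere
\]
\end{proof}

\section{Computing the $U$ map}

In this section $C$ is irreducible and $[\Omega]=a\operatorname{PD}[C]$. Its proper transform is $D_1$, and $a_1(\varepsilon)=a$. Let $B_n\in H_2(X_+,Y)$ be $n$ times the fiber disk over $D_1$, and put $\varphi_n=\Phi_{B_n}(1)$. Note that $B_{n+|e|}=B_n+\pi^*C$.

The divisor $\pi^*C$ is admissible. Let $\Sigma$ be its smoothing from Lemma \ref{lem:smooth}, which has genus $p$ and square $|e|$. From now on $\fR_n$ also denotes the image $u^{n+1-p}\eta_1$ of $\fR_n$ in $\LL$. For each residue class of $n$ modulo $|e|$, the cobordism $X_+\setminus\nu(\Sigma)$ gives one map $\iota$ with $\varphi_n=\iota(\varphi_n^\Sigma)$. By Lemma \ref{lem:pre} and Theorem \ref{thm:cob}(4),
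\begin{equation}\label{eq:rel}
\fR_n\varphi_n=\varphi_{n-|e|}\quad(n\ge2p-1),\qquad \varphi_0=\pm[\emptyset],\qquad\varphi_n=0\quad(n<0).
\end{equation}

\subsection{Adding a sphere of square zero}

Choose a small disk in $D_1$, away from the nodes and from the zeros of $s_1$. The part $h$ of $X_+$ lying over it is a $2$-handle, and
\[
X_+=\widetilde H\cup h .
\]
Here $\widetilde H$ is a blow-up of a regular neighborhood $H$ of the curve $C$ with a disk removed. The manifold $H$ consists of balls around the singular points and thickened surfaces with boundary. Since the punctured curve is irreducible, it collapses to a graph, and $H\cong\natural^b\,S^1\times B^3$.

Let $X'$ be the plumbing obtained by adding to $D$ a sphere $F$ of square zero that meets $D_1$ once. It is obtained from $X_+$ by attaching a $0$-framed $2$-handle $h'$ along the belt circle of $h$. This undoes the surgery performed by $h$, so $\partial X'=\partial H$.

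Give $X'$ the canonical spin-c structure twisted by $m[F]$. The intersection form of $X'$ is nondegenerate, so the restriction to $\partial X'$ is torsion. By \eqref{eq:handle}, the cobordism $X'\setminus X_+$ induces an $\A$-linear map
\[
f_m:\ECH(Y,\lambda,m\bmod|e|)\longrightarrow\LL/\A .
\]

\begin{lemma}\label{lem:energy}
Fix $0<t<a$. If $\varepsilon$ and then $\delta$ are sufficiently small, then for all $m\ge1$ the map $f_m$ vanishes on classes of action less than $m(a-t)$.
\end{lemma}

\begin{proof}
Give $F$ area $t$, and keep the areas of the $D_j$. These areas are the intersection numbers with the real divisor
\[
t\,\pi^*C-\varepsilon E+(a-t)|e|\,F .
\]
Indeed, this divisor has product $t$ with $F$. It differs from $a\pi^*C-\varepsilon E$ by a multiple of $|e|F-\pi^*C$, which is orthogonal to every $D_j$. For small $\varepsilon$ all its coefficients are positive. So $X'$ has a model symplectic form with concave boundary, and for small $\delta$ it contains $X_+$. Thus $X'\setminus X_+$ is a strong symplectic cobordism with convex end $(Y,\lambda)$.

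The class $m[F]$ has area $mt$. Its restriction to $X_+$ is $B_m$, and $\rho(B_m)=ma$. Its restriction to $X'\setminus X_+$ therefore has $\rho=-m(a-t)$. Now apply Theorem \ref{thm:cob}(5), noting that there are no generators of negative action.
\end{proof}

\begin{lemma}\label{lem:f}
For $m\ge0$ there is a constant $c_m\in\F\setminus\{0\}$ such that, for all $n\ge m$ congruent to $m$ modulo $|e|$,
\[
f_m(\varphi_n)=c_m\,(\fR_m\fR_{m+|e|}\cdots\fR_n)^{-1}\quad\text{in }\LL/\A .
\]
\end{lemma}

\begin{proof}
Inside $h$, the surface $\Sigma$ is the graph of a section over the core disk. After an isotopy we may therefore write $\nu(\Sigma)=H_\Sigma\cup h$, where $H_\Sigma\subset\widetilde H$ is a neighborhood of $\Sigma$ minus a disk. Attaching $h'$ to $\nu(\Sigma)$ gives a map
\[
f_m^\Sigma:\ECH(Y_\Sigma,m\bmod |e|)\to\LL(\Sigma)/\A(\Sigma).
\]
The negative disk bundle is the union of $h'$ and a handlebody, namely the complement of a section and a fiber in the ruled surface. So $\Psi_m$ is $f_m^\Sigma$ followed by the functional of this handlebody. That functional is supported in the lowest degree of $\LL(\Sigma)/\A(\Sigma)$, so it is a multiple of $\Res$. The multiple is nonzero by \eqref{eq:pair}. Since the residue pairing is nondegenerate, \eqref{eq:pair} gives the asserted formula for $f^\Sigma_m(\varphi^\Sigma_n)$.

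Now decompose the cobordism $X'\setminus\nu(\Sigma)$ in two ways. We may first add $X_+\setminus\nu(\Sigma)$ and then $h'$, which gives the map $f_m\circ\iota$. The first piece is attached away from $h$, so we may instead attach $h'$ first. What remains is $X'\setminus\nu(\Sigma\cup F)\cong\widetilde H\setminus H_\Sigma$. On this piece our spin-c structure is torsion on the boundary, so it extends over $H_\Sigma$. Its Chern class is $1$ on each exceptional class. By Lemma \ref{lem:nested}, $f_m\circ\iota$ is, up to sign, $f_m^\Sigma$ followed by the map induced by $H_1(\Sigma)\to H_1(C)$. Evaluate this identity on $\varphi_n^\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\begin{lemma}\label{lem:HF}
If $\Gamma=0$ or $\Gamma>2p-2$, then $\ECH(Y,\lambda,\Gamma)\cong(\mathcal T^+)^{2^b}$ as a $U$-module.
\end{lemma}

\begin{proof}
If $p=0$, then $Y$ is a lens space. So assume $p\ge1$, and let $K\subset\partial H$ be the attaching circle of $h$. The line bundle dual to $C$ is trivial on $H$. A defining function for $C$ then fibers $H$ over a disk, with one singular fiber and with holomorphic isolated critical points. So $K$ is a fibered knot of genus $p$, and its monodromy is a product of right-handed Dehn twists. The manifold $-Y$ is $|e|$-surgery on $K$.

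Let $\mathcal C=CFK^\infty(\partial H,K)$. Since $|e|\ge2p-1$, the large surgery formula \cite[\S4]{OS1} (see also \cite{OS3}) identifies $HF^+(-Y)$, in the torsion spin-c structure labeled by $s$ with $|s|\le|e|/2$, with
\[
V_s=H_*\bigl(\mathcal C\{\max(i,j-s)\ge0\}\bigr).
\]
The spin-c structure of $B_\Gamma$ has Chern number $2-2p+|e|+2\Gamma$ on $\pi^*C$. So its label is congruent to $\pm(\Gamma+1-p)$ modulo $|e|$. Our hypothesis gives $|s|\ge p-1$, and by conjugation symmetry we may take $s\ge p-1$.

Projection to $\mathcal C\{i\ge0\}$ gives a map
\[
v:V_s\to V_\infty=HF^+(\partial H)\cong(\mathcal T^+)^{2^b}.
\]
The group $\widehat{HFK}(K,j)$ vanishes for $j>p$ and is $\F$ for $j=p$ \cite{OS2}. So $v$ is an isomorphism for $s\ge p$. For $s=p-1$ its cone has homology $\F$. As $U$ is surjective on $V_\infty$, we get an exact sequence
\[
0\to\F\to V_s\xrightarrow{\ v\ }V_\infty\to0 .
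\]
It remains to show that $U$ is surjective on $V_s$. If it is not, then the snake lemma shows that $v$ maps $\ker U$ onto $\ker(U|_{V_\infty})=\widehat{HF}(\partial H)$. Hence the hat version of $v$ is surjective. That map factors through $H_*(\mathcal C\{i=0,\ j\le p-1\})$, so the projection $\widehat{HF}(\partial H)\to\widehat{HFK}(K,p)$ is zero. But this projection is dual to the map that defines the contact invariant of the open book. That invariant is nonzero, because the open book supports a Stein fillable contact structure \cite{OS2}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $n_1=\Gamma$ if $\Gamma\ne0$, and $n_1=|e|$ if $\Gamma=0$. In both cases $n_1\ge2p-1$. Put
\[
n_d=n_1+(d-1)|e|,\qquad P_d=\fR_{n_1}\cdots\fR_{n_d},\qquad P_0=1 .
\]
The submodules $P_d^{-1}\A$ increase with $d$, and their union is $\LL$. By \eqref{eq:rel}, the formula
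\[
\Theta(x/P_d)=x\,\varphi_{n_d}\qquad(x\in\A,\ d\ge0)
\]
defines an $\A$-linear map $\Theta:\LL\to\ECH(Y,\lambda,\Gamma)$. Lemma \ref{lem:f} gives
\begin{equation}\label{eq:detect}
f_{n_d}(\Theta(z))=c_{n_d}\,P_{d-1}\,z\quad\text{in }\LL/\A,\qquad d\ge1 .
\end{equation}

Take $d=1$ in \eqref{eq:detect}. The image of $\Theta$ is a $U$-divisible submodule that surjects onto $\LL/\A\cong(\mathcal T^+)^{2^b}$. It is therefore a direct summand with at least $2^b$ towers. By Lemma \ref{lem:HF}, $\Theta$ is surjective.

The same equation shows that $\ker\Theta\subset\A$. On $\A$ we have $\Theta(x)=x\varphi_{n_0}$. If $\Gamma\ne0$, then $n_0<0$, so $\ker\Theta=\A$. If $\Gamma=0$, then $\varphi_{n_0}=\pm[\emptyset]$. This class is nonzero. It is killed by $\mathfrak m$, because these operations lower the degree and do not increase the action. So $\ker\Theta=\mathfrak m$.
\end{proof}

\section{Computing the ECH capacities}

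\begin{proof}[Proof of Theorem \ref{thm3}]
The lower bound follows from Lemma \ref{lem:index} and \eqref{eq:sup}.

For the upper bound, let $A\in H_C^+$ satisfy $I(A)\ge2k+2g(A)$. Let $\F_0$ be the prime field of $\F$. For $y\in\F_0^r$, write $\eta^y=\prod\eta_i^{\,y_i}$. By \eqref{eq:power}, $\eta^{-y}$ is a polynomial function of $y$.

Consider the affine space $\mathcal V$ of all $y\in\F_0^r$ with $\sum y_i[C_i]=A$ in $H_C\otimes\F_0$. Consider also the set of $x\in\Z^r$ with $\sum x_i[C_i]=A$ in $H_C$. Since $H_C$ is free, this set is Zariski dense in $\mathcal V$ in characteristic zero, and it maps onto $\mathcal V$ in positive characteristic. Choose $y\in\mathcal V$ supported on components of total genus $g(A)$. In either case there is a finite linear relation
\[
\eta^{-y}=\sum_x \kappa_x\,\eta^{-x},\qquad\kappa_x\in\F_0 .
\]

Put $A_x=\sum x_i\pi^*C_i\in H_2(X_+)$. Then $A_x\cdot D_j\ge0$, $\Omega_\varepsilon\cdot A_x=\Omega\cdot A$, and $P_{A_x}=u^{I(A)/2}\eta^x$. By \eqref{eq:power}, the element $z=u^{I(A)/2-k}\eta^y$ belongs to $\A$. Moreover,
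\[
u^{-k}=z\,u^{-I(A)/2}\eta^{-y}=\sum_x\kappa_x\,z/P_{A_x}.
\]
Lemma \ref{lem:upper} gives $c_k(Y,\lambda)\le\Omega\cdot A$, and \eqref{eq:sup} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We have
\[
\tfrac12I(d[C])=|e|\frac{d(d+1)}2+d(1-p),\qquad g(d[C])=g_d .
\]
So the upper bound is a case of Theorem \ref{thm3}.

For the lower bound, take $\Gamma=0$ in the proof of Theorem \ref{thm1}. Then $n_j=j|e|$ and $P_j=u^{I(j[C])/2}\eta_1^{\,j}$. By \eqref{eq:power}, the lowest power of $u$ in $\eta_1^{\,j}$ is $u^{-g_j}$. Hence
\[
P_j\,u^{-k}\in\A\iff k\le\tfrac12I(j[C])-g_j .
\]
Let $d$ be the integer in the theorem. By its minimality, $P_{d-1}u^{-k}\notin\A$. This holds also for $d=1$, since $P_0=1$.

Suppose that $U^k\sigma=[\emptyset]$. By Theorem \ref{thm1}, $\sigma=\Theta(z)$ with $u^kz\equiv\pm1$ modulo $\mathfrak m$. So $\pm u^{-k}$ is a homogeneous component of $z$. As $P_{d-1}$ is homogeneous, $P_{d-1}z\notin\A$. By \eqref{eq:detect}, $f_{d|e|}(\sigma)\ne0$. Lemma \ref{lem:energy} now shows that
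\[
c_k(Y,\lambda_{\varepsilon,\delta})\ge d|e|(a-t)
\]
for any $t\in(0,a)$, once $\varepsilon$ and $\delta$ are small. Since $a|e|=\int_C\Omega$, the result follows from \eqref{eq:sup}.
\end{proof}

\begin{remark}\label{rem:open}
For reducible curves the upper bound in \eqref{eq:bounds} can be strict. Let $\F=\Q$, and let $C\subset\CP^2$ be the union of a smooth quintic and a smooth sextic. Then $g(A)=6$ for $A\neq0$, and \eqref{eq:bounds} gives $c_1\le3$. Put $\tau=\theta/u$, where $\theta$ belongs to the quintic. The seven elements $\tau^j\exp(\tau/5)$ with $0\le j\le1$ and $\tau^j\exp(2\tau/5)$ with $0\le j\le4$ span $\Q[\tau]/(\tau^7)$. So, as in the proof of Theorem \ref{thm3}, the hypothesis of Lemma \ref{lem:upper} holds for $k=1$ with classes of degrees $1$ and $2$. Hence $c_1\le2$. It is natural to ask whether the best bound supplied by Lemma \ref{lem:upper} is always attained. We have not proved this.
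\end{remark}

\end{document}
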